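# Confinement of a Clean Boson in an Anderson Insulator beyond Perturbation Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** A disorder-free particle that interacts strongly with an Anderson insulator has been predicted to localize and to launch a front of many-body localization (MBL). The prediction rests on a lowest-order resonance estimate and on finite-time simulations, and longer simulations have challenged it. We prove bounds on this dynamics in the thermodynamic limit. At infinite interaction, for every disorder strength and all times, the particle spreads at most logarithmically, and the entanglement profile stays below a tent of the predicted shape. A small finite density of clean particles spreads subdiffusively. At finite interaction $U$ and large fixed disorder $W$, the displacement is at most $t^{C/\ln W}$ up to times $U^{c\ln W}$, far beyond the golden-rule time $U^2$. No assumption on many-body level statistics is made.

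*Introduction.—* Disorder can prevent an interacting system from thermalizing [1]. Whether it still does so in contact with a small quantum bath is less clear. The bath may restore transport, or it may itself be localized, which is known as the MBL proximity effect [2]. Two-component cold gases give experimental access to this competition [3].

Brighi, Michailidis, Abanin and Serbyn [4] studied one clean boson in an Anderson insulator of finite density. Using a Hartree estimate of two-particle resonances and simulations up to 200 hopping times, they argued that strong interaction localizes the boson. They also proposed a phenomenological entanglement profile with a logarithmically moving front. Sierant *et al.* [5] followed the same quench for longer and found power-law spreading, leaving larger $W$ and $U$ open. A finite density of clean bosons was simulated in Ref. [6].

To our knowledge, no existing theorem covers this problem. Proofs of MBL [7], which assume limited level attraction, and the proof of subdiffusion in Ref. [8] need a random field on every degree of freedom. Logarithmic light cones [9] and subdiffusion [10] are known for Anderson insulators whose interactions sit at fixed places. Here the interaction travels with the bath. Impenetrable mixtures reduce to free fermions when both species feel the same potential [11], but they remain interacting when the potentials differ [12].

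In this work we bound the dynamics of the model of Ref. [4] with controlled errors. We first treat infinite interaction, where the bounds hold for all times and cover the clean boson, the entanglement front and an extensive bath. We then treat finite interaction, including exchange processes of high order. The main tool there is a lemma showing that nearly degenerate many-body states have nearly the same density profile.

*Model.—* Two species of hard-core bosons move on a chain of $L$ sites centered at the origin:

$$H=\sum_i\big(d_i^\dagger d_{i+1}+c_i^\dagger c_{i+1}+\text{H.c.}\big)+\sum_i\epsilon_i n_i+U\sum_i n_i\,c_i^\dagger c_i .\tag{1}$$

Here $n_i=d_i^\dagger d_i$, and the $\epsilon_i$ are independent and uniform in $[-W,W]$. Unless stated otherwise there is one $c$-boson, with position $x$. The initial state $\psi_0$ is a period-3 density wave of $d$-bosons, as in Ref. [4], with the $c$-boson on an empty site at the origin.

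Let $P$ project onto states without double occupancy and let $P^\perp=1-P$. The limit $U\to\infty$ is governed by $H_\infty=PHP$, which preserves the order of the particles.

We treat the $d$-bosons as Jordan–Wigner fermions and write $\hat f=\sum f_{ii'}d_i^\dagger d_{i'}$ for a one-particle operator $f$. The Anderson Hamiltonian is $\hat h$. Symbols such as $N_{\le y}$ count $d$-bosons, and $\mathbb E$ is the disorder average. Constants $C$ are absolute, while $C_W$ may depend on $W$.

We use two published facts about the chain without a $c$-boson. First, for every $W>0$ there is a finite $\xi$ such that the eigenfunctions of $h$ restricted to any interval obey [13]

$$\mathbb E\sum_\mu|\varphi_\mu(i)\varphi_\mu(i')|\le C_We^{-|i-i'|/\xi}.\tag{2}$$

For large $W$ one may take $\xi=C/\ln W$, and we do so. Second, starting from any configuration, its averaged entanglement entropy is at most $C_W$ at all times [14].

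*Stability at infinite interaction.—* Impenetrability alone does not localize the $c$-boson, because it can push the $d$-bosons. What it cannot do is approach a $d$-boson that is many places ahead of it in the queue.

Consider a box $B=\{y-\ell+1,\dots,y+\ell\}$. Let $\varphi_\mu$ be the eigenfunctions of $h$ on $B$, and put $w_\mu=\sum_{i\le y}|\varphi_\mu(i)|^2$. Given $\theta\le1/2$, call an orbital *left* if $w_\mu>1-\theta$, *right* if $w_\mu<\theta$, and *central* otherwise.

Define $h^B$ by letting the site just left of $B$ hop only into left orbitals, and the site just right of $B$ only into right orbitals. The one-particle space then splits into three uncoupled parts. In particular, $\hat h^B$ conserves each central occupation and

$$N^L=N_{<B}+\sum_{\mu\ \rm left}n_\mu .$$

Let $\Theta_B$ be the sum of $|\varphi_\mu(i)\varphi_\mu(i')|$ over $\mu$ and over $i,i'\in B$ with $|i-i'|\ge\ell$. An orbital that is not left has $\sum_{i>y}|\varphi_\mu(i)|\ge\sqrt\theta$. The amplitudes deleted at the left edge therefore have moduli summing to at most $\Theta_B/\sqrt\theta$, and likewise on the right. With Eq. (2),

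$$\|\hat h-\hat h^B\|\le2\Theta_B/\sqrt\theta,\qquad \mathbb E\,\Theta_B\le C_W\ell^2e^{-\ell/\xi}.\tag{3}$$

**Theorem 1.** *Let $\psi(t)$ evolve under $H_\infty$ from a configuration with any number of $c$-bosons. Suppose that none of them lies in $B$, and that at least $2\ell+1$ $d$-bosons separate each of them from $B$. Then there is a state $\tilde\psi(t)$ with $\|\psi(t)-\tilde\psi(t)\|\le3t\Theta_B$ in which:*

*(a) no $c$-boson has entered or crossed $B$;*

*(b) the reduced state to the right of $B$ does not depend on the initial configuration to the left of $B$;*

*(c) the Schmidt rank across the left edge of $B$ is at most $16^\ell$.*

*Proof.* Take $\theta=1/2$. Let $\tilde\psi$ evolve with $h$ replaced by $h^B$ and with the hopping of $c$-bosons into $B$ deleted. This gives (a).

The modified evolution conserves $N^L$, so $N_{<B}$ stays within $2\ell$ of its initial value. The same holds for $N_{>B}$. Since the order of the particles is preserved, at least one $d$-boson always separates $B$ from each $c$-boson. The deleted $c$-hopping thus annihilates $\tilde\psi$, and Duhamel's formula with Eq. (3) gives the error bound.

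The three parts evolve independently, which gives (b). For (c), expand the initial state of $B$ in orbital occupations. This produces at most $4^\ell$ terms, each of which remains a product between the left part and the rest. Expanding each left factor in the occupations of the left orbitals costs at most another $4^\ell$. ∎

*Spreading of the clean boson.—* Apply Theorem 1 to $\psi_0$, with a box that ends at site $R\ge20$ and has $\ell=\lfloor R/10\rfloor$. At least $\lfloor8\ell/3\rfloor\ge2\ell+1$ $d$-bosons lie between the origin and $B$. The mean error is at most $C_WR^2te^{-R/10\xi}$.

Set $\lambda=11\xi$, so that powers of $R$ can be absorbed into $C_W$. Part (a) and its mirror image give, for all $W>0$, $L$, $R$ and $t$,

$$\mathbb E\,\text{Prob}\big(|x(t)|\ge R\big)\le C_W(1+t)e^{-R/\lambda},\qquad \mathbb E\langle x^2(t)\rangle\le C_W\ln^2(2+t).\tag{4}$$

The second bound follows by summing the first. Power-law spreading is therefore impossible at $U=\infty$, even for weak disorder.

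Let $\rho_R$ be the reduced state of the sites $i>R$, and let $\rho_R^{\rm AI}$ be the same state in the chain without the $c$-boson. Applying part (b) to both chains gives

$$\mathbb E\|\rho_R(t)-\rho_R^{\rm AI}(t)\|_1\le C_WR^2te^{-R/10\xi}.\tag{5}$$

Outside a logarithmic front, no measurement can detect the bath.

*Entanglement dynamics.—* At $U=\infty$, the entropy of the cut at $R$ satisfies

$$\mathbb E\,S(R,t)\le C_W+\ln3\,\max\{0,\ \lambda\ln(1+t)-|R|\}.\tag{6}$$

This has the shape proposed in Ref. [4]: logarithmic growth, a delayed onset, and linear decrease with distance.

To prove Eq. (6), let $p_1\ge p_2\ge\dots$ be the Schmidt weights and put $\tau_s=\sum_{a>2^s}p_a$, so that $\sum_{s\ge0}\tau_s=\sum_ap_a\lceil\log_2a\rceil$. Comparison with the distribution $6/(\pi a)^2$, and the inequality $p_a\le1/a$, give respectively

$$S\le1+2\sum_s\tau_s,\qquad \sum_s\tau_s\le1+2S .$$

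Take $R\ge20$. For $s\le2R$ we use $\tau_s\le\tau_s^{\rm AI}+\|\rho_R-\rho_R^{\rm AI}\|_1$, together with Eq. (5) and the area law [14].

For $s>2R$ we use the box that ends at $R'=\lfloor s/2\rfloor$. Moving a cut by one site changes the Schmidt rank by at most a factor of 3. By (c), $\tilde\psi$ has rank at most $16^{R'/10}3^{R'}\le2^s$ at $R$, and hence $\tau_s\le\|\psi-\tilde\psi\|$. If this box does not fit in the chain, then $\tau_s=0$.

Summing over $s$ gives $\mathbb ES\le C_W+C_W(1+t)e^{-R/\lambda}$. This is Eq. (6) outside the front, and negative $R$ is treated in the same way. Each step inward changes $S$ by at most $\ln3$, which completes the proof.

*Finite density of clean bosons.—* Now let each particle of the density wave be a $c$-boson independently with probability $\nu_c$, still at $U=\infty$. For every

$$\beta>6\xi\,|\ln(1-\nu_c)|,\tag{7}$$

the averaged probability that a tagged $c$-boson has moved farther than $t^\beta$ tends to zero as $t\to\infty$.

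Indeed, a run of $6\ell+2$ consecutive $d$-bosons contains a box to which Theorem 1 applies. Take $\ell=\lceil\xi'\ln t\rceil$ with $\xi'$ slightly larger than $\xi$, so that $t\,\mathbb E\Theta_B\to0$. Disjoint groups of $6\ell+2$ particles form such a run independently, each with probability $(1-\nu_c)^{6\ell+2}$. By Eq. (7), with probability tending to one there is a run within distance $t^\beta$ on each side.

A sufficiently dilute but extensive bath therefore has $\beta<1/2$ at every $W>0$. The rare-region reasoning follows Ref. [10]. The new ingredient is that mobile interactions cannot invade these regions.

*Stability at finite interaction.—* At finite $U$ the two species exchange places with amplitude of order $1/U$, so the queue no longer protects a box. We prove the following for the quench from $\psi_0$ under the full Hamiltonian (1).

**Theorem 2.** *There are absolute constants $W_0$ and $C_1$ with the following property. Let $W\ge W_0$ and $\alpha=C_1/\ln W$, and suppose that*

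$$T_0(W)\le T\le U^{1/(20\alpha)},$$

*where $T_0$ depends only on $W$. Let $\mathcal P$ project onto configurations in which $|x|\le T^\alpha$ and $N_{\le0}$ differs from its initial value by at most $\alpha\ln T$. Then, for all sufficiently large $L$,*

$$\mathbb E\sup_{0\le t\le T}\|(1-\mathcal P)e^{-iHt}\psi_0\|\le T^{-\alpha/2}.\tag{8}$$

At the largest allowed time, $T=U^{c\ln W}$, the boson has moved at most $U^{1/20}$ sites. Golden-rule diffusion would give $\sqrt T/U$, and is thus excluded. The hoppings and $W$ stay fixed as $U$ grows, so the region explored contains arbitrarily many resonances.

The main obstacle is that no random variable couples to $x$, so we cannot exclude near-degeneracies between states with different $x$. The next lemma shows that such states cannot differ appreciably in their $d$-boson densities. Its use of concavity is in the spirit of Ref. [15].

**Lemma.** *Let $H_1+\epsilon n$ act on a space of dimension $D$, where $0\le n\le1$ and $\epsilon$ is uniform in $[-W,W]$ and independent of $H_1$. Let $\omega(\delta)$ be the largest value of $\langle n\rangle_u-\langle n\rangle_v$ over unit vectors $u,v$ in the spectral subspace of a common energy interval of length $\delta$. Then $\mathbb E\,\omega(\delta)\le2D\sqrt{\delta/W}$.*

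*Proof.* Let $F_s(\epsilon)$ be the sum of the lowest $s$ eigenvalues. By Ky Fan's principle it is the minimum of $\text{tr}\,\Pi(H_1+\epsilon n)$ over projectors $\Pi$ of rank $s$. It is therefore concave, with slope in $[0,s]$. For $\tau>0$, the second difference

$$\Delta_s=2F_s(\epsilon)-F_s(\epsilon+\tau)-F_s(\epsilon-\tau)$$

is nonnegative, and its integral over $\epsilon$ is at most $s\tau^2$.

Let $\Pi_<$, of rank $s-1$, project onto the levels below the interval. At $\epsilon$, both $\Pi_<+|u\rangle\langle u|$ and $\Pi_<+|v\rangle\langle v|$ come within $\delta$ of the minimum. Using them as trial projectors at $\epsilon-\tau$ and $\epsilon+\tau$, respectively, gives

$$\tau\big(\langle n\rangle_u-\langle n\rangle_v\big)\le2\delta+\Delta_s .$$

Bounding $\Delta_s$ by $\sum_s\Delta_s$ yields $\mathbb E\omega\le2\delta/\tau+\tau D^2/2W$. Optimizing over $\tau$ proves the claim. ∎

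The proof of Theorem 2 is in the Appendix. It uses the lemma to show that the $c$-boson, when it passes through a box, must restore the number of $d$-bosons on each side. The boson is then stopped by a rare region that it cannot cross without visibly changing the density.

*Discussion.—* At infinite interaction, the logarithmic front and the entanglement profile of Ref. [4] hold as upper bounds for all times and all disorder strengths. At finite interaction, Theorem 2 replaces the two-particle resonance criterion by a bound on the exact many-body evolution. Within its time window, any power law of the kind reported in Ref. [5] has an exponent at most of order $1/\ln W$.

All our results are upper bounds. We do not prove that the displacement saturates or that the entanglement actually grows. The limit $t\to\infty$ at fixed finite $U$ remains open. Our $W_0$ is also very large, so Theorem 2 does not decide between Refs. [4] and [5] at $W=6.5$, $U=12$.

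## Appendix: Proof of Theorem 2

*A. Scales.—* Put $b=2000$ and $\alpha=5b\xi$, and take $W$ so large that $1/\xi\ge100b$. Define

$$\ell=\lceil4\xi\ln T\rceil,\quad m=\lceil1/\xi\rceil,\quad \eta=2^{-400\ell},\quad \delta=\theta=e^{-10b\ell},\quad \zeta=e^{-\ell/3\xi}.$$

We choose $T_0$ so that $\ell$ is large compared with every $W$-dependent constant. Then $T\le e^{\ell/4\xi}$, $U\ge e^{20b\ell}$ and $T^{4\alpha/5}\le e^{b\ell}\le T^\alpha$.

Place boxes $B_j$ at $y_j=150\ell+300\ell j$ for $|j|\le2^{1600\ell}$. Let $\Lambda_j$ be the interval from $B_{j-1}$ to $B_{j+1}$ inclusive. The total length covered, $1/\eta$, and the Hilbert-space dimension of $\Lambda_j$ with one $c$-boson are each at most $e^{b\ell}$.

By Eq. (3), the lemma and Markov's inequality, the following hold for all $j$, except with probability $Ce^{-b\ell}$:

- **(D1)** $\Theta_{B_j}\le e^{-\ell/2\xi}$.
- **(D2)** For $H_\infty$ on the isolated chain $\Lambda_j$, one has $\sum_{i\in\Lambda_j}\omega_i(4\delta)\le\eta/4$, where $\omega_i$ refers to $n_i$.

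*B. Effective Hamiltonian.—* We use a standard Schrieffer–Wolff transformation (cf. Ref. [16]). Call an operator *attached* if it equals $\sum_xO_x|x\rangle\langle x|$, where $O_x$ conserves particle numbers, has bounded norm and acts within a bounded distance of $x$. Attached operators are bounded uniformly in $L$. They are closed under products and under commutators with $H-UP^\perp$.

The part of $H$ that mixes $P$ and $P^\perp$ is attached. A mixing term $U^{-s}O$ is cancelled by conjugation with $\exp[U^{-s-1}(P^\perp OP-POP^\perp)]$. The new terms are attached and of order $U^{-s-1}$, up to a Taylor remainder $O(U^{-m})$.

After $m$ steps the Hamiltonian on the range of $P$ is $H_\infty+V$, with $\|V\|\le J=C_W/U$. For some $r=r(W)$, the operator $V$ acts within distance $r$ of $x$ and changes the label $k=N_{<x}$ by at most $r$.

We next decouple every box that does not contain the $c$-boson:

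$$H^0=H_\infty+P\sum_j\mathbb 1[x\notin B_j]\,(\hat h^{B_j}-\hat h)P,\qquad \tilde H=H^0+V .$$

The operator $H^0$ conserves $k$, and (D1) gives $\|H^0-H_\infty\|\le\zeta$. Hence, for $t\le T$,

$$\|e^{-iHt}\psi_0-e^{-i\tilde Ht}\psi_0\|\le C_W(U^{-1}+TU^{-m})+T\zeta\le e^{-b\ell}.\tag{9}$$

*C. Counters.—* For each box define

$$Q_j=N_j^L+\sum_{\mu\ \rm central}w_\mu n_\mu .$$

Both $Q_j$ and $N_{\le y_j}$ equal $N_{<B_j}$ plus an operator on $B_j$ with spectrum in $[0,2\ell]$. They therefore differ by at most $2\ell$ in norm. If a state has definite $N_j^L$ and definite central occupations, all off-diagonal terms except left–left and right–right ones have zero expectation. In that case

$$|\langle N_{\le y_j}\rangle-\langle Q_j\rangle|\le2\ell\theta.\tag{10}$$

Let $P_\kappa=P\,\mathbb 1[k=\kappa]$. Comparing both $k$ and $Q_j$ with $N_{<B_j}$ gives the single-file property:

**(SF)** If $|\kappa-q|>3\ell$, then $P_\kappa$ commutes with $\mathbb 1[Q_j=q]$. On their joint range the $c$-boson is farther than $\ell$ from $B_j$, to the right if $\kappa>q$ and to the left otherwise.

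Indeed, the product of the two projectors vanishes for all other $x$, and they commute whenever $x\notin B_j$. On the joint range, $H^0$ and $V$ preserve $N_j^L$ and the central occupations.

Let $K_j=k_0+50\ell+100\ell j$ be the initial value of $N_{\le y_j}$, where $k_0$ is the initial label. The operator $Q_j$ has at most $4^\ell$ eigenvalues per unit interval. We can thus choose an interval $I_j$ such that

$$[K_j-2\ell,K_j+2\ell]\subset I_j\subset[K_j-3\ell,K_j+3\ell]$$

and eigenvalues inside and outside $I_j$ differ by at least $\eta$. The projectors $A_j=\mathbb 1[Q_j\in I_j]$ commute with one another, and $A_j\psi_0=\psi_0$.

*D. Walls.—* We describe walls on the right; those on the left are mirror images. For even $j\ge2$, let $S_j$ be the $302\ell$ sites from $B_j$ to $B_{j+1}$ inclusive. Put $p=(m+1)r$. Obtain a configuration $\sigma$ on $S_j$ from the density wave by pushing $p+1$ successive bosons, starting with number $K_j+20\ell$, into a compact cluster.

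Call $j$ *eligible* if (D1) holds for $B_j$ and $B_{j+1}$, and if $\epsilon_i\le-W/2$ where $\sigma_i=1$ and $\epsilon_i\ge W/2$ where $\sigma_i=0$. This has probability at least $4^{-302\ell}/2$.

For eligible $j$, let $\mathfrak s$ be spanned by the sites strictly between $y_j$ and $B_{j+1}$, together with the left orbitals of $B_{j+1}$. Let $h_{\mathfrak s}$ and $\epsilon_{\mathfrak s}$ be the compressions of $h$ and of the potential to $\mathfrak s$. Cutting $\mathfrak s$ from the rest of $S_j$ is a perturbation of rank at most 4 and norm at most 2. Hence $|h_{\mathfrak s}|\ge W/2-4$.

Let $\pi_\pm$ project onto the positive and negative bands of $h_{\mathfrak s}$, and let $\Omega$ be the filled negative band. Put $X=\hat\epsilon_{\mathfrak s}$ and $X_0=\langle X\rangle_\Omega$.

The *wall modes* $\phi$ are the central orbitals of $B_j$ and the eigenmodes of the decoupled cell between $B_j$ and $B_{j+1}$. Set $\bar X=\sum_\phi\langle\phi|\epsilon_{\mathfrak s}|\phi\rangle n_\phi$. As in Eq. (10), a state with definite $n_\phi$ has

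$$|\langle X\rangle-\langle\bar X\rangle|\le2\ell\theta W.\tag{11}$$

Since $\bar X$ has at most $2^{302\ell}$ eigenvalues, it has a spectral gap of width $W\eta$ inside $[X_0+W/16,\,X_0+W/8]$. Let $\Gamma_j$ project below that gap, and put $\Gamma_j=0$ for ineligible $j$. This projector commutes with all counters. It is conserved while the $c$-boson is farther than $\ell$ to the left of $B_j$.

**Claim 1.** $\mathbb E\|\Gamma_j\psi_0\|^2\ge2^{-1500\ell}$.

*Proof.* Let $j$ be eligible. Let $\Phi$ be the ground state of $\hat h$ on $S_j$, and $\tilde\Phi$ the ground state after decoupling both boxes. The gap gives $\|\Phi-\tilde\Phi\|\le C\zeta$ for a suitable phase.

If $|h_1|,|h_2|\ge g$, the resolvent integral for the sign function gives

$$\|\text{sgn}\,h_1-\text{sgn}\,h_2\|\le\|h_1-h_2\|/g$$

in both operator and trace norm. The trace-norm version yields $\langle X\rangle_{\tilde\Phi}\le X_0+C$. By Eq. (11), $\Gamma_j\tilde\Phi=\tilde\Phi$.

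The operator-norm version shows that the negative band on $S_j$ is within $C/W$ of the span of the occupied sites of $\sigma$. The Slater determinant therefore satisfies $|\Phi(\sigma)|\ge2^{-302\ell}$.

After a sublattice sign change, all amplitudes of $\Phi$ are positive by the Perron–Frobenius theorem. The eigenvalue equation then shows that one hop reduces an amplitude by at most a factor $CW\ell$. The density wave is at most $2(p+1)^2$ hops from $\sigma$, and $p$ does not depend on $\ell$. Its overlap with $\tilde\Phi$ is thus at least $2^{-400\ell}$. Squaring and multiplying by the probability of eligibility proves the claim. ∎

**Claim 2.** *Fix an eligible $j$ and a value of $N_{j+1}^L$ that occurs in $\psi_0$. There are $p$ consecutive "forbidden" labels within $4\ell$ of $K_j+20\ell$ with the following property. Every eigenvector $v$ of $H^0$ with this $N_{j+1}^L$ and a forbidden value of $k$ has $\langle X\rangle_v\ge X_0+W/4$.*

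*Proof.* On band-off-diagonal operators, the map $[h_{\mathfrak s},\cdot\,]$ has an inverse bounded by $C/W$, in both operator and Hilbert–Schmidt norm. For $z$ in the cluster, the number of $\mathfrak s$-particles to the right of $z$ therefore has variance

$$\|\pi_+\mathbb 1_{>z}\pi_-\|_{\rm HS}^2\le C/W^2$$

in $\Omega$. This number equals $N^L_{j+1}-N_{\le z}$. Also, $\langle n_i\rangle_\Omega=\sigma_i+O(W^{-2})$ on the sites of $\mathfrak s$, because the site vector $|i\rangle$ is an eigenvector of $h_{\mathfrak s}$ with energy $\epsilon_i$ up to an error of norm at most 2.

So for each of the $p$ bonds $(z,z+1)$ of the cluster there is an integer $\kappa_z$ such that, in $\Omega$, the event

$$n_z=n_{z+1}=1,\qquad N_{\le z}=\kappa_z$$

has probability at least $1-C/W^2$. The $\kappa_z$ are consecutive. Summing the densities, with an uncertainty of $2\ell$ from the left orbitals, places them within $4\ell$ of $K_j+20\ell$. The event leaves no site for a $c$-boson with label $\kappa_z$. Thus $v$ has weight at most $C/W^2$ on $\Omega$.

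Since $\|\epsilon_{\mathfrak s}-h_{\mathfrak s}\|\le2$, the band-diagonal part of $X$ is at least $X_0+(W/2-6)(1-|\Omega\rangle\langle\Omega|)$. The off-diagonal part of $\epsilon_{\mathfrak s}$ equals $[h_{\mathfrak s},a]$ for some $a$ on $\mathfrak s$ with $\|a\|\le C/W$. It remains to show that its expectation is small.

Let $M$ be $\hat h^{B_{j+1}}$ plus the $c$-hopping. It couples $\mathfrak s$ to its complement through one bond only. The off-diagonal part of $X$ is therefore $[M,\hat a]$, up to $C\|a\|$ in norm.

If $E$ is the energy of $v$, then $(M-E)v=P^\perp Mv+O(\zeta)$. Moreover $\|P^\perp MP\|\le4$ and $\|P^\perp\hat aP\|\le\|a\|$, since only terms that create a double occupancy contribute. It follows that $|\langle[M,\hat a]\rangle_v|\le C/W$, which proves the claim. ∎

The $\Gamma_j$ act on disjoint intervals and depend on independent disorder. By Claim 1, the component of $\psi_0$ on which all of them vanish on one side has mean norm below $e^{-b\ell}$.

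Split the rest of $\psi_0$ according to the nearest wall with $\Gamma=1$ on each side, labelled $j_-$ and $j_+$, and the values of $N^L_{j_++1}$ and its mirror image. There are at most $e^{3b\ell}$ branches. Fix one. Absorb $\Gamma_{j_+}$ into $A_{j_+}$ and the projector onto the chosen number into $A_{j_++1}$, and do the same on the left.

*E. Stages.—* For $j_-\le j\le j_+$, let $\chi_j$ be the sum of $P_\kappa$ over $-50\ell\le\kappa-K_j<50\ell$. In the two wall stages, end this range at the last forbidden label instead. Define the mutually orthogonal spaces

$$\mathcal H_j=\text{Ran}\Big(\chi_j\prod_{i\ne j}A_i\Big),$$

and let $H_j$ be the compression of $\tilde H$ to $\mathcal H_j$.

By (SF), in $\mathcal H_j$ the $c$-boson lies between $B_{j-1}$ and $B_{j+1}$, farther than $\ell$ from both. The modes beyond the right orbitals of $B_{j-1}$ and the left orbitals of $B_{j+1}$ are thus free and decoupled. Fixing their eigenmode occupations splits $H_j$ into *blocks* of dimension at most $e^{b\ell}$.

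Let $O_j$ project onto $|k-K_j|\ge10\ell$. In a wall stage keep only the side facing the origin. Put $G_j=O_jA_j$ and $G_j'=O_j-G_j$. In a wall stage, let $Y_j$ project onto the forbidden labels. By (SF), $H^0$ commutes with these projectors and $G_j'VG_j=0$.

**Claim 3.** *In each block, the spectrum $\Sigma$ of $H^0$ on $G_j$ is farther than $2\delta$ from its spectra on $G_j'$ and on $Y_j$.*

*Proof.* Suppose that an eigenvector $u$ in $G_j$ and an eigenvector $v$ in $G_j'$ or $Y_j$ have energies within $2\delta$. Regard them as states of the chain $\Lambda_j$, leaving its remaining orbitals empty. After a common energy shift, they solve the eigenvalue equation of $H_\infty$ on $\Lambda_j$ up to an error $\zeta$.

Each is therefore within $\zeta/\delta$ of the spectral subspace of one common interval of length $4\delta$. For any site potential with $|f_i|\le1$, (D2) gives

$$|\langle\hat f\rangle_u-\langle\hat f\rangle_v|\le\eta/4+4|\Lambda_j|\zeta/\delta<\eta/2.\tag{12}$$

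We may choose $u$ and $v$ with definite $k$. Wherever (SF) applies, we may also give them definite $N_j^L$, definite central occupations and, within $O_j$ in a wall stage, definite $n_\phi$. There are four cases for $v$.

1. It lies in $G_j'$ and is supported on $|Q_j-k|\le3\ell$. Then $\langle N_{\le y_j}\rangle_v$ is at least $5\ell$ from $K_j$, while $\langle N_{\le y_j}\rangle_u$ is within $4\ell$ of $K_j$.
2. It lies in $G_j'$ and has a definite $Q_j\notin I_j$ with $|Q_j-k|>3\ell$. By Eq. (10), the two values of $\langle N_{\le y_j}\rangle$ differ by at least $\eta-4\ell\theta$.
3. It lies in $G_j'$ in a wall stage, with $Q_j\in I_j$ and $\Gamma_j=0$. By Eq. (11), the two values of $\langle X\rangle/W$ differ by at least $\eta-4\ell\theta$.
4. It lies in $Y_j$. By Claim 2 and Eq. (11), the two values of $\langle X\rangle/W$ differ by at least $1/9$.

Each case contradicts Eq. (12), with $f=\mathbb 1_{\le y_j}$ or $f=\epsilon\,\mathbb 1_{>y_j}/W$. ∎

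*F. An almost invariant subspace.—* In each block, let $\Pi_j$ be the spectral projector of $H_j$ onto energies within $\delta$ of $\Sigma$. Let $Z_j$ project onto $|k-K_j|\ge40\ell$. We use a Combes–Thomas type argument [17] in the label $k$.

Take a unit eigenvector $\psi$ of $H_j$ in the range of $\Pi_j$, with energy $E$. Put

$$G'_{j,s}=G_j'\,\mathbb 1[\,|k-K_j|\ge10\ell+sr\,].$$

For $s\ge1$, the eigenvalue equation and $G_j'VG_j=0$ give

$$(H^0-E)\,G'_{j,s}\psi=-G'_{j,s}VG'_{j,s-1}\psi .$$

By Claim 3, each step gains a factor $J/\delta\le e^{-2b\ell}$. After $m$ steps, $\|Z_jG_j'\psi\|\le e^{-2bm\ell}$.

The same iteration applies to $G_j$ for eigenvectors outside $\Pi_j$. For eigenvectors inside $\Pi_j$ it also applies across the $(m+1)r$ forbidden labels. Let $Y_j^{\rm end}$ project onto the last $r$ of these. Summing squares over the eigenvectors of a block, we find

$$\|Z_jG_j'\Pi_j\|,\quad\|Z_jG_j(1-\Pi_j)\|,\quad\|Y_j^{\rm end}\Pi_j\|\ \le\ e^{-\ell/\xi}.\tag{13}$$

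Now set $\Pi=\sum_j\Pi_j$. The operator $\tilde H$ can take a vector out of the range of $\Pi_j$ only when $V$ moves $k$ across an end of stage $j$. At the far end of a wall, this is bounded by the third estimate in Eq. (13).

At any other end, $V$ acts on the $Z_j$ component. By the first estimate, that component satisfies all the constraints $A_i$ up to an error $e^{-\ell/\xi}$. There $V$ preserves all the constraints, so the part that leaves lies in the range of $Z_{j\pm1}G_{j\pm1}$. By the second estimate, it lies in the range of $\Pi_{j\pm1}$ up to the same error. Summing over stages gives

$$\|(1-\Pi)\tilde H\Pi\|\le e^{b\ell-\ell/\xi}.$$

The initial branch lies in the range of $Z_0G_0$, so it starts within $e^{-\ell/\xi}$ of the range of $\Pi$. By Duhamel's formula, it stays within $(1+Te^{b\ell})e^{-\ell/\xi}$ of that range up to time $T$. Summed over all branches, this error is less than $e^{-b\ell}$.

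On the range of $\Pi$ we have $|x|\le e^{b\ell}\le T^\alpha$. In every stage, one of $A_0,A_1$ holds, and so does one of $A_{-1},A_{-2}$. This gives $|N_{\le0}-k_0|\le155\ell\le\alpha\ln T$. Hence $\Pi\le\mathcal P$ in every branch.

Adding Eq. (9) and the exceptional probabilities, the left side of Eq. (8) is at most $Ce^{-b\ell}\le T^{-\alpha/2}$. ∎
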